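\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[BPS integrality and positivity for all simple gauge groups]{BPS Integrality and Positivity for All Simple Gauge Groups}
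\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $K$-theoretic instanton partition function of pure gauge theory has the refined Gopakumar-Vafa form for every simple gauge group, including the exceptional groups. Up to an explicit sign, the BPS invariant of each class is the character of a finite-dimensional representation of $GL_2$. This gives the integrality, finiteness, and checkerboard rule for the refined BPS invariants, and determines the sign of the unrefined invariants in every genus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{BPS invariants of local Calabi-Yau 3-folds}
Gopakumar and Vafa \cite{GV98} predicted that the topological string free energy of a Calabi-Yau 3-fold has the form
\begin{equation}\label{eqn:GV}
\sum_{d}\sum_{g\ge 0}\sum_{n\ge1}\frac{n_{g,d}}{n}\left(2\sin\frac{ng_s}{2}\right)^{2g-2}Q^{nd},
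\end{equation}
with integers $n_{g,d}$ that vanish for $g\gg0$. Behind this is a stronger prediction. Each curve class $d$ should carry a finite-dimensional space of BPS states with an action of $SU(2)_L\times SU(2)_R$, whose character determines the $n_{g,d}$ and a two-variable refinement of \eqref{eqn:GV}.

Integrality and finiteness of the $n_{g,d}$ are known for compact 3-folds \cite{IP18,DIW21} and for toric 3-folds \cite{Peng07,Konishi06}. Yu \cite{Yu24} extended the toric result to the open invariants of any configuration of outer Aganagic-Vafa branes. These toric proofs analyze the poles of the sums over partitions supplied by the topological vertex \cite{LLLZ09}. They leave two questions: what happens when no such sum is available, and whether the integers come from actual spaces of states.

We answer both questions in the closed sector for the basic family of non-toric examples. Geometric engineering \cite{KKV97,IMS97} assigns to every simple group $G$ a local Calabi-Yau 3-fold, which resolves a family of ADE singularities over $\mathbb{P}^1$. Following Nekrasov \cite{Nekrasov03} and Hollowood-Iqbal-Vafa \cite{HIV08}, its refined partition function is taken to be the instanton partition function of $G$, up to a factor accounting for curves in the fibers. For $G=SL_N$ the 3-fold is toric, and the unrefined specialization agrees with the topological vertex \cite{Zhou03}. Outside type $A$ the instanton moduli spaces have no symplectic resolution, and for exceptional groups no ADHM construction is known.

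\subsection{BPS invariants from instanton counting}\label{sect:IntroMain}
Let $G$ be an almost simple, simply connected complex group with dual Coxeter number $h$. Fix a maximal torus $T$ and simple roots. Let $\Lambda$ be the root lattice and $\hgt:\Lambda\to\Z$ the height. Let $\Bun_k$ be the moduli space of $G$-bundles on $\mathbb{P}^2$ with instanton number $k$ and a trivialization along the line at infinity. The group $G\times GL_2$ acts on the ring $R_k:=\C[\Bun_k]$. The \emph{instanton partition function} is
$$
Z_G:=\sum_{k\ge0}Q^k\,\ch R_k(q,t,z).
$$
Here the coordinates $x,y$ on $\C^2$ have characters $q,t$, and a function of $T$-weight $\beta\in\Lambda$ contributes $z^\beta$. See \cite{NY05} for $SL_N$ and \cite{KS12} for exceptional groups.

Each $\ch R_k$ is a rational function. We always expand it at \emph{large radius}: we replace $z^\beta$ by $s^{\hgt\beta}z^\beta$, take the Laurent series at $s=0$, and suppress $s$. The pairs $(k,\beta)$ play the role of curve classes. Write $\Exp f=\exp\sum_{n\ge1}f(q^n,t^n,z^n,Q^n)/n$. Our main result is the following.

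\begin{theorem}[See Section \ref{sect:Statements}]\label{thm:Main}
There are finite-dimensional algebraic representations $V_{k,\beta}$ of $GL_2$, for $k\ge1$ and $\beta\in\Lambda$, such that
\begin{equation}\label{eqn:Main}
Z_G=\Exp\Bigg(\sum_{k\ge1}\sum_{\beta\in\Lambda}(-1)^{kh-1}\,\frac{\ch V_{k,\beta}(q,t)}{(1-q)(1-t)}\,z^\beta Q^k\Bigg).
\end{equation}
For fixed $k$ and $n$, only finitely many $V_{k,\beta}$ with $\hgt\beta\le n$ are non-zero.
\end{theorem}

The subgroup $SL_2\subset GL_2$ is the complexification of $SU(2)_L$. Let $N^{k,\beta}_{j_L,j_R}$ be the refined BPS invariants of $Z_G$, and let $n_{g,k,\beta}$ be the invariants defined by \eqref{eqn:GV} at $q=t^{-1}=e^{\sqrt{-1}g_s}$. We recall the definitions in Section \ref{sect:Positivity}.

\begin{corollary}[See Corollaries \ref{cor:Refined} and \ref{cor:Unrefined}]\label{cor:Intro}
Fix $G$ and $(k,\beta)$.
\begin{enumerate}
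\item The $N^{k,\beta}_{j_L,j_R}$ are integers, and only finitely many are non-zero. They vanish unless $2j_L+2j_R\equiv kh-1 \pmod 2$, and $\sum_{i\ge0}N^{k,\beta}_{j_L,j_R+i}\ge0$ for all $j_L,j_R$.
\item The $n_{g,k,\beta}$ are integers. There is $g_0\ge-1$ such that $(-1)^{g+kh-1}n_{g,k,\beta}>0$ for $0\le g\le g_0$, and $n_{g,k,\beta}=0$ for $g>g_0$.
\end{enumerate}
\end{corollary}

The refined expansion was predicted in \cite{Nekrasov03,HIV08} and has been tested in low degrees, for instance in \cite{AK09}. The parity condition is the checkerboard rule; see \cite{CKK14}. For a formulation of refined integrality in Gromov-Witten theory, see \cite{BS24}.

In type $A$, torus localization reduces $Z_G$ to Hilbert schemes of points. There the poles of plethystic logarithms can be controlled by the factorization lemma of Okounkov \cite{Okounkov17,Rennemo25} or by the methods of Mellit \cite{Mellit18}. These produce virtual representations. Zhao \cite{Zhao26} recently proved the Gopakumar-Vafa/stable pairs correspondence for local del Pezzo surfaces, which include the geometry of $SL_2$. For general $G$, Braverman-Etingof \cite{BE06} treated the leading pole of the cohomological free energy. Outside type $A$, we know of no earlier proof even that the numerators in \eqref{eqn:Main} are Laurent polynomials.

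\subsection{Method of proof}
We realize the large radius expansion of $\ch R_k$ as the local cohomology of the Uhlenbeck space along an attracting set. Its weight spaces are complexes of coherent Poisson modules supported on $\Sym^k\C^2$. We show that they satisfy the support and cosupport conditions of the middle perversity, and that the simple Poisson modules on each stratum are constant vector bundles. The space $V_{k,\beta}$ is the multiplicity of the smallest stratum.

The plan is a coherent analogue of the hyperbolic restriction of intersection complexes by Braverman-Finkelberg-Nakajima \cite{BFN16}. Perverse coherent sheaves and their minimal extensions are due to Deligne and Arinkin-Bezrukavnikov \cite{AB10}. Dumanski \cite{Dumanski25} developed them for Poisson modules on symplectic singularities, and Koppensteiner \cite{Kop15} related them to local cohomology along half-dimensional subvarieties. We use these ideas, but prove directly what we need of them.

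\subsection{Remaining questions}
The physical prediction includes $N^{k,\beta}_{j_L,j_R}\ge0$ for each pair of spins. This amounts to a Lefschetz property for $SU(2)_R$, which we do not prove; we obtain only the partial sums in Corollary \ref{cor:Intro}(1). We also do not compare $Z_G$ with Gromov-Witten theory outside type $A$. Finally, it would be interesting to have an open version of Theorem \ref{thm:Main} for surface defects, parallel to \cite{Yu24}.

\section{Instanton moduli spaces}\label{sect:Setup}
In this section we collect the geometry that enters the proof.

\subsection{Preliminaries}
For a partition $\lambda=(\lambda_1,\dots,\lambda_\ell)\vdash k$, write $\ell(\lambda)=\ell$, and let $\Aut(\lambda)$ be the group of permutations of equal parts. Let $\Conf_\ell\subset(\C^2)^\ell$ be the space of $\ell$ distinct points $p_i=(x_i,y_i)$. For a non-zero linear form $v$ on $\C^2$, let $\Conf_\ell^v$ be the affine open subset on which the $v(p_i)$ are distinct. These subsets cover $\Conf_\ell$.

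The variety $Y_k:=\Sym^k\C^2$ has strata
$$
S_\lambda=\Big\{\sum\lambda_ip_i\ \Big|\ (p_i)\in\Conf_\ell\Big\}\cong\Conf_\ell/\Aut(\lambda).
$$
Let $Y_k^{\le\ell}$ be the closed union of the strata with $\ell(\lambda)\le\ell$.

An element with character $q^at^b$ has \emph{bidegree} $(a,b)$ and \emph{degree} $a+b$. An element of $T$-weight $\beta$ has \emph{height} $\hgt\beta$.

\subsection{Uhlenbeck spaces}
We use the following standard facts; see \cite[Sections 5--7]{BFG06} and \cite[Sections 2--3]{Nakajima17}.

\begin{itemize}
\item[(U1)] $\Bun_k$ is smooth and connected of dimension $2kh$. It is dense and open in an affine variety $U_k$, on which $G$ and the affine group of $\C^2$ act. There are equivariant morphisms $U_j\times Y_{k-j}\to U_k$, which induce a decomposition $U_k=\bigsqcup_{j=0}^k\Bun_j\times Y_{k-j}$.

\item[(U2)] A faithful representation $G\to SL_N$ of Dynkin index $m$ induces an equivariant closed embedding of $U_k$ into the ADHM space
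$$
\{(B_1,B_2,I,J)\mid [B_1,B_2]+IJ=0\}/\!\!/GL_{mk}.
$$
It multiplies cycles by $m$. Functions on the ADHM space are generated by $\operatorname{tr}w$ and the entries of $JwI$, for words $w$ in $B_1,B_2$. The bidegrees of $B_1$, $B_2$, $JI$ are $(1,0)$, $(0,1)$, $(1,1)$. The form $\operatorname{tr}(dB_1\wedge dB_2+dI\wedge dJ)$ restricts to a $G$-invariant symplectic form $\omega$ on $\Bun_k$, a multiple of the Serre duality pairing. It has bidegree $(1,1)$.

\item[(U3)] For $v=ax+by$ there is a $G$-invariant morphism $\pi_v:U_k\to\Sym^k\C$, such that $m\pi_v$ is the spectrum of $v(B)=aB_1+bB_2$. Let $k=\sum k_i$. Over the locus of pairwise disjoint cycles in $\prod\Sym^{k_i}\C$, the pullback of $U_k$ is isomorphic to $\prod U_{k_i}$. In ADHM terms, this \emph{factorization} splits $\C^{mk}$ according to the spectrum of $v(B)$ and keeps the diagonal blocks of $B_1,B_2$. The off-diagonal blocks are recovered from the ADHM equation.
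\end{itemize}

Factorization preserves $\omega$, because $v(B)$ is block diagonal and so the off-diagonal blocks do not contribute to $\operatorname{tr}(dB_1\wedge dB_2)$.

Let $X_k$ be the normalization of $U_k$. The complement of $\Bun_k$ has codimension at least $2h-2\ge2$, so $X_k=\Spec R_k$. Thus $R_k$ is a finitely generated Poisson algebra whose bracket has bidegree $(-1,-1)$. Its bidegrees are non-negative and its degree zero part is $\C$. Its $T$-weights lie in $\Lambda$, since the center of $G$ acts trivially. Factorization holds for $X_k$ as well, since normalization commutes with products and with \'etale base change.

By (U2), translations of $\C^2$ are generated by the Hamiltonians $\bar x=\operatorname{tr}B_1/mk$ and $\bar y=\operatorname{tr}B_2/mk$. Hence
$$
X_k=\C^2\times X_k^\circ,\qquad X_k^\circ:=\{\bar x=\bar y=0\},
$$
as Poisson varieties. The action of $SL_2$ is generated by the Hamiltonians $\operatorname{tr}B_aB_b$.

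\begin{lemma}\label{lem:Basic}
Let $k\ge1$.
\begin{enumerate}
\item The form $\omega$ extends to any resolution of $X_k$, and $X_k$ is Gorenstein. In particular, $X_k$ is Cohen-Macaulay.
\item The ring $\C[X_k^\circ]$ vanishes in degree $1$.
\item The reduced fixed locus in $X_k$ of the $\C^*$-action given by the height is $Y_k$. It is fixed by $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $h\ge3$, the singular locus has codimension at least $4$, so $2$-forms extend by Flenner's theorem \cite{Flenner88}. If $h=2$, then $G=SL_2$ and $\omega$ extends to the Gieseker resolution. In both cases $X_k$ has symplectic singularities, which are rational and Gorenstein \cite[Proposition 1.3]{Beauville00}.

(2) By (U2), the part of $R_k$ of bidegree $(*,0)$ is integral over $\pi_x^*\C[\Sym^k\C]$. By (U3), the general fiber of $\pi_x$ is $(\C\times X_1^\circ)^k$, which is irreducible. So the two rings are equal, and bidegree $(1,0)$ is spanned by $\bar x$. By symmetry, bidegree $(0,1)$ is spanned by $\bar y$.

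(3) A framed bundle fixed by a regular cocharacter reduces to $T$, and is therefore trivial. So the fixed locus in $U_k$ is $Y_k$. The cycle $k\cdot0$ has a single preimage in the cone $X_k$. By translation and factorization, every cycle has a single preimage. The reduced preimage of $Y_k$ is thus $G$-fixed, and it is finite and bijective over the normal variety $Y_k$. Hence it is isomorphic to $Y_k$.
\end{proof}

\subsection{Attracting sets}
Let $\fa\subset R_k$ be the ideal generated by the elements of negative height, and let $X_k^+$ be its zero set. Define $X_k^-$ in the same way using positive height. Taking limits under the height action gives retractions $r^\pm:X_k^\pm\to Y_k$.

\begin{lemma}\label{lem:Dimension}
If $y\in S_\lambda$, then $\dim(r^\pm)^{-1}(y)\le kh-\ell(\lambda)$.
\end{lemma}

\begin{proof}
We treat $r^+$; the other case is symmetric. By factorization and translation we may assume $y=k\cdot0$, and we may compute dimensions in $U_k$. A point $(E,D)\in\Bun_j\times Y_{k-j}$ has limit $k\cdot 0$ only if $D=(k-j)\cdot 0$ and $E$ has limit $j\cdot0$. So it suffices to show, for every $k\ge1$, that
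$$
L:=\Bun_k\cap(r^+)^{-1}(k\cdot0)
$$
has dimension at most $kh-1$. Let $L'$ be the union of the translates of $L$ along the $x$-axis. Then $\dim L'=\dim L+1$, and it suffices to show that $L'$ is isotropic.

Choose homogeneous generators of $R_k$. Assign the weight $b-Mn$ to an element of bidegree $(a,b)$ and height $n$, where $M\gg0$. Let $f$ be a generator that does not vanish on $L'$. Then $n\ge0$. If $n>0$, its weight is negative. If $n=0$, then $f=f\circ r^+$ on $L'$. Since $r^+(L')$ is fixed under scaling of the second coordinate, this forces $b=0$.

Hence, for the $\C^*$-action defined by these weights, every point of $L'$ has a limit as $s\to\infty$, while $s^*\omega=s\omega$. The limits also exist in an equivariant projective resolution that is an isomorphism over $\Bun_k$. So $L'$ lies in a finite union of Bia{\l}ynicki-Birula cells $A$, on each of which the action extends to $s=\infty$. The form $s^*(\omega|_A)=s\,\omega|_A$ then has a limit at $s=\infty$, which gives $\omega|_A=0$.
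\end{proof}

\subsection{Charts along the strata}\label{sect:Charts}
Let $P_k:=R_k^G$ and $\Sigma_k:=\Spec P_k$. By Lemma \ref{lem:Basic}(3), $Y_k$ is a closed subvariety of $\Sigma_k$. For $\lambda\vdash k$ of length $\ell$, set
$$
C_\lambda:=\Big(\bigotimes_{i=1}^\ell\C[X^\circ_{\lambda_i}]\Big)^G=\bigoplus_{d\ge0}C_\lambda^d.
$$
We have $C_\lambda^0=\C$, and $C_\lambda^1=0$ by Lemma \ref{lem:Basic}(2).

Factorization gives an $\Aut(\lambda)$-invariant \'etale Poisson map to $X_k$ from an affine neighborhood of $\Conf^v_\ell\times\{0\}$ in $\Conf^v_\ell\times\prod X^\circ_{\lambda_i}$. This map is a base change from $\Sym^k\C$. It therefore induces an \'etale Poisson map $P_k\to P^v_\lambda$ on $G$-invariants, which we call the \emph{$v$-chart} at $\lambda$. Its completion along $\Conf_\ell^v\times\{0\}$ is
$$
\widehat P^v_\lambda=\prod_{d\ge0}\cO(\Conf_\ell^v)\otimes C_\lambda^d.
$$

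The coordinates on $\Conf^v_\ell$ define functions $x_i^v,y_i^v$ in this chart. They Poisson commute with $C_\lambda$, and up to constants they are Darboux coordinates. The ideal of $S_\lambda$ is generated in $\widehat P^v_\lambda$ by the $C_\lambda^d$ with $d\ge2$, so it is a Poisson ideal.

Over $\Conf_\ell^x\cap\Conf_\ell^v$, the two completed charts lift the same \'etale map to the formal neighborhood of $S_\lambda$. They are therefore canonically isomorphic.

\begin{lemma}\label{lem:Transition}
In the completed $x$-chart, the differences $x_i^v-x_i^x$ and $y_i^v-y_i^x$ have components only in $d\ge4$.
\end{lemma}

\begin{proof}
Let $\Pi_i^v$ be the spectral projector of $v(B)$ for the eigenvalues near $v(p_i)$. Then $m\lambda_i(x_i^v,y_i^v)=(\operatorname{tr}B_1\Pi^v_i,\operatorname{tr}B_2\Pi^v_i)$. In the $x$-chart, write
$$
B_1=\bigoplus(x_i+b_{1,i}),\qquad B_2=\bigoplus(y_i+b_{2,i})+B',
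$$
with $b_{a,i}$ traceless and $B'$ off-diagonal. Give $b_{a,i},I_i,J_i$ order $1$; on invariants this is the grading by $d$. The ADHM equation reads
$$
(x_i-x_j)B'_{ij}+b_{1,i}B'_{ij}-B'_{ij}b_{1,j}=-I_iJ_j\qquad(i\ne j),
$$
so $B'$ has order at least $2$. Thus $v(B)$ is block diagonal up to an off-diagonal term of order at least $2$. Consequently $\Pi_i^v-\Pi_i^x$ is an off-diagonal term of order at least $2$, plus terms of order at least $4$. The product of a block diagonal and an off-diagonal matrix is traceless. So $\operatorname{tr}B_a(\Pi^v_i-\Pi^x_i)$ has order at least $4$.
\end{proof}

\section{BPS spaces, integrality, and finiteness}\label{sect:BPS}
In this section we construct the spaces $V_{k,\beta}$ and prove Theorem \ref{thm:Main}.

\subsection{Definitions and statements}\label{sect:Statements}
A \emph{Poisson module} over a Poisson algebra $P$ is a $P$-module $M$ with a Lie algebra action $\{a,-\}$ of $P$, such that
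$$
\{a,bu\}=\{a,b\}u+b\{a,u\},\qquad\{ab,u\}=a\{b,u\}+b\{a,u\}
$$
for $a,b\in P$ and $u\in M$. Such a structure extends uniquely under localization and \'etale base change. For finitely generated modules it also extends to completions.

Let $\cA_k$ be the abelian category of bigraded Poisson $P_k$-modules in which the Hamiltonian of the Cartan element of $\mathfrak{sl}_2$ acts on bidegree $(a,b)$ by $a-b$. For $M\in\cA_k$, suitable multiples of $\{y_i^v,-\}$ and $\{x_i^v,-\}$ define a flat connection $\nabla^v$ on $M\otimes P_\lambda^v$ in the directions of $\Conf^v_\ell$.

\begin{definition}
Let $\lambda\vdash k$ have length $\ell$, and let $V$ be a finite-dimensional bigraded representation of $\Aut(\lambda)$. Set
$$
I(\lambda,V):=\big(\C[(\C^2)^\ell]\otimes V\big)^{\Aut(\lambda)}.
$$
This is a $P_k$-module through the finite map $(\C^2)^\ell\to Y_k$, $(p_i)\mapsto\sum\lambda_ip_i$. An object of $\cA_k$ is \emph{standard of type $(\lambda,V)$} if it is isomorphic to $I(\lambda,V)$ as a bigraded module, in such a way that $\nabla^x$ becomes the trivial connection on $\cO(\Conf_\ell^x)\otimes V$.
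\end{definition}

If $V\neq0$, the module $I(\lambda,V)$ is Cohen-Macaulay of dimension $2\ell$.

Let $F_k:=R\Gamma_\fa(R_k)$, represented by the extended \v{C}ech complex on homogeneous generators of $\fa$. Each weight space $F_{k,\beta}$ is a bounded complex in $\cA_k$. We have $H^\bullet(F_k)=\C[x,y]\otimes H^\bullet(F_k^\circ)$, where $F_k^\circ$ is defined in the same way from $X_k^\circ$.

Theorem \ref{thm:Main} follows from three lemmas.

\begin{lemma}\label{lem:Bounds}
The modules $H^i(F_{k,\beta})$ are finitely generated over $P_k$ and supported on $Y_k$. For fixed $k$ and $n$, they vanish for all but finitely many $\beta$ with $\hgt\beta\le n$. The large radius expansion of $\ch R_k$ is $\sum_i(-1)^i\ch H^i(F_k)$. Moreover, $F=F_{k,\beta}$ satisfies the following for $1\le\ell\le k$.
\begin{itemize}
\item[(a)] For $i>kh-\ell$, the stalks of $H^i(F)$ vanish along all $S_\lambda$ with $\ell(\lambda)=\ell$.
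\item[(b)] For $i<kh-\ell$, we have $H^i_{Y_k^{\le\ell}}(F)=0$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:Decomposition}
Let $F\in D^b(\cA_k)$ have finitely generated cohomology supported on $Y_k$ and satisfy \textup{(a)} and \textup{(b)}. Then $F$ is a finite iterated extension of objects $M[\ell(\lambda)-kh]$, where $M$ is standard of some type $(\lambda,V)$.
\end{lemma}

For $\lambda,\mu\vdash k$, consider the maps $\varphi:\{1,\dots,\ell(\mu)\}\to\{1,\dots,\ell(\lambda)\}$ with $\sum_{\varphi(j)=i}\mu_j=\lambda_i$ for all $i$. Set
$$
E_\varphi:=\Big\{(p_j)\in(\C^2)^{\ell(\mu)}\ \Big|\ \sum_{\varphi(j)=i}\mu_jp_j=0\text{ for all }i\Big\},
$$
$$
N_\lambda(\mu,V):=\Big(\bigoplus_\varphi\C[E_\varphi]\otimes V\Big)^{\Aut(\mu)}.
$$
This is a representation of $H_\lambda:=(\C^*)^2\times\Aut(\lambda)$. It satisfies
\begin{equation}\label{eqn:Triangular}
N_\lambda(\lambda,V)=V,\qquad N_\lambda(\mu,V)=0\quad\text{if }\mu\ne\lambda\text{ and }\ell(\mu)\le\ell(\lambda).
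\end{equation}

\begin{lemma}\label{lem:Slice}
For each $\lambda\vdash k$ there is an invariant $\sigma_\lambda$ of finitely generated objects of $\cA_k$, valued in formal characters of $H_\lambda$, with the following properties.
\begin{enumerate}
\item It is additive in short exact sequences.
\item If $M$ is standard of type $(\mu,V)$, then $\sigma_\lambda(M)=\ch N_\lambda(\mu,V)$.
\item The sum $\sum_{i,\beta}(-1)^iz^\beta\sigma_\lambda(H^i(F_{k,\beta}))$ is the supercharacter of $\bigotimes_jH^\bullet(F^\circ_{\lambda_j})$, where $\Aut(\lambda)$ permutes the factors with Koszul signs.
\end{enumerate}
\end{lemma}

We prove these lemmas in Sections \ref{sect:ProofBounds}--\ref{sect:ProofSlice}.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Apply Lemma \ref{lem:Decomposition} to $F_{k,\beta}$. Let $V_{\lambda,\beta}$ be the direct sum of the spaces $V$ occurring with the partition $\lambda$. Regard $V_\lambda:=\bigoplus_\beta V_{\lambda,\beta}$ as a $\Lambda$-graded superspace of parity $kh-\ell(\lambda)$. Define
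$$
V_{k,\beta}:=V_{(k),\beta},\qquad V_k:=V_{(k)}.
$$

Consider a standard module $\C[x,y]\otimes V$ of type $((k),V)$. The Hamiltonians of $\mathfrak{sl}_2$ normalize the span of $\bar x,\bar y$, so they preserve $V=\ker\nabla^x$. They preserve degree, and the Cartan element acts on bidegree $(a,b)$ by $a-b$. Together with the bigrading, they make $V$ a representation of $GL_2$. Hence $V_{k,\beta}$ is a finite-dimensional representation of $GL_2$. The last assertion of the theorem follows from Lemma \ref{lem:Bounds}.

Set $V'_\lambda:=\bigotimes_jV_{\lambda_j}$, with $\Aut(\lambda)$ acting by the Koszul rule, and set
$$
W_k^\circ:=\bigoplus_{\mu\vdash k}N_{(k)}(\mu,V'_\mu).
$$
The $\Aut(\mu)$-orbits of maps $\varphi$ correspond to decompositions $\mu=\bigsqcup_j\mu^j$ with $\mu^j\vdash\lambda_j$, and the stabilizer is $\prod_j\Aut(\mu^j)$. Therefore
\begin{equation}\label{eqn:Model}
\bigoplus_{\mu\vdash k}N_\lambda(\mu,V'_\mu)=\bigotimes_jW^\circ_{\lambda_j}.
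\end{equation}

We claim that $V_\lambda\cong V'_\lambda$ as representations of $T\times H_\lambda$, and we argue by induction on $k=|\lambda|$. The claim holds by definition for $\lambda=(k)$, so let $\lambda\ne(k)$. Since $I(\mu,V)=\C[x,y]\otimes N_{(|\mu|)}(\mu,V)$, the induction hypothesis shows that $H^\bullet(F_n^\circ)$ and $W_n^\circ$ have the same supercharacter for $n<k$.

On a tensor product, the supertrace of a permutation times a torus element $\tau$ is a product over the cycles of the permutation. A cycle of length $c$ contributes the supertrace of $\tau^c$ on one factor. Hence $\bigotimes_jH^\bullet(F^\circ_{\lambda_j})$ and $\bigotimes_jW^\circ_{\lambda_j}$ have the same supercharacter for $T\times H_\lambda$. By Lemma \ref{lem:Slice} and \eqref{eqn:Model},
$$
\sum_{\mu\vdash k}(-1)^{kh-\ell(\mu)}\big(\ch N_\lambda(\mu,V_\mu)-\ch N_\lambda(\mu,V'_\mu)\big)=0.
$$
The claim now follows from \eqref{eqn:Triangular}, by descending induction on $\ell(\lambda)$.

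By Lemma \ref{lem:Bounds} and the claim, $Z_G$ is the supercharacter of
$$
\bigoplus_{\lambda}Q^{|\lambda|}I(\lambda,V'_\lambda)=\Sym\Big(\bigoplus_{k\ge1}Q^k\,\C[x,y]\otimes V_k\Big).
$$
Since $V_k$ has parity $kh-1$, this is \eqref{eqn:Main}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:Bounds}}\label{sect:ProofBounds}
Write $R=R_k$, and let $R_{[n]}$ be its part of height $n$.

\subsubsection{Finiteness and the character}
Present $R$ as a quotient of a polynomial ring $D=\C[u,w,w']$ on homogeneous variables of positive degree. Here the variables $u$, $w$, $w'$ have zero, positive, and negative height respectively. The local cohomology of $D$ along $(w')$ is concentrated in cohomological degree $\#w'$, where it equals
$$
\C[u,w]\otimes\prod_j(w'_j)^{-1}\cdot\C[(w')^{-1}].
$$
Its heights are bounded below, and each height space is finite over $\C[u]$. Its Euler characteristic is the large radius expansion of $\ch D$, because $(1-a)^{-1}=-a^{-1}(1-a^{-1})^{-1}$. A finite homogeneous free resolution of $R$ over $D$ gives the same three statements for $H^\bullet_\fa(R)$.

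Each height space of $H^i_\fa(R)$ is thus finite over $R_{[0]}$ and is killed by a power of $\fa\cap R_{[0]}$. The zero set of this ideal is $Y_k$. Since $P_k$ surjects onto $\C[Y_k]$, the height space is finite over $P_k$. Its support is the same subset of $Y_k$ over either ring. Since $P_k$ consists of $T$-invariants, only finitely many $T$-weights occur in each height.

\subsubsection{Condition \textup{(b)}}
We have $R\Gamma_{Y_k^{\le\ell}}(F_k)=R\Gamma_W(R)$, where $W=(r^+)^{-1}(Y_k^{\le\ell})$. By Lemma \ref{lem:Dimension},
$$
\dim W\le\max_{j\le\ell}\,(2j+kh-j)=kh+\ell.
$$
The domain $R$ is Cohen-Macaulay of dimension $2kh$. So $H^i_W(R)=0$ for $i<kh-\ell$.

\subsubsection{Condition \textup{(a)}}
Let $y\in S_\lambda$ with $\ell(\lambda)=\ell$, and let $\fm\subset R_{[0]}$ be its maximal ideal. Let $R_-=\bigoplus_{n\le0}R_{[n]}$. The graded algebra $A=R_-/\fm R_-$ surjects onto the quotient of $R$ by $\fm$ and all elements of positive height. That quotient defines $(r^-)^{-1}(y)$.

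The kernel of this surjection is spanned by products $ab$ with $a\in R_{[i]}$, $b\in R_{[-j]}$, and $j\ge i>0$. These are nilpotent in $A$, since
$$
(ab)^j=(a^jb^i)\,b^{j-i}\quad\text{and}\quad a^jb^i\in\fm.
$$
So $d:=\dim A\le kh-\ell$ by Lemma \ref{lem:Dimension}.

Lift a homogeneous system of parameters of $A$ to $f_1,\dots,f_d\in R_-$. Each height space of $R_-/(f_1,\dots,f_d)$ is finite over $R_{[0]}$. By Nakayama's lemma, all but finitely many of them vanish after localization at $\fm$. Hence $\fa$ and $(f_1,\dots,f_d)$ have the same radical in $R_\fm$. The \v{C}ech complex on $f_1,\dots,f_d$ then shows that $H^i_\fa(R)_\fm=0$ for $i>d$. \qed

\subsection{Poisson modules on a stratum}\label{sect:Stratum}
We prepare for the remaining two proofs. Let $M$ be a coherent bigraded Poisson module defined near $S_\lambda$. Let $\widehat M$ be its pullback to $\widehat P^x_\lambda$, and write $\nabla=\nabla^x$. Let $\mathsf E$ be the operator on $\widehat M$ that generates the grading by degree, and set
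$$
e:=\mathsf E-\sum_i(x_i\nabla_{x_i}+y_i\nabla_{y_i}).
$$
This operator is linear over $\cO(\Conf^x_\ell)$ and commutes with $\nabla$ and $H_\lambda$. For $c\in C^d_\lambda$,
\begin{equation}\label{eqn:Euler}
[e,c]=d\cdot c,\qquad[e,\{c,-\}]=(d-2)\{c,-\}.
\end{equation}

Set $\Sigma^{(\ell)}:=\Sigma_k\setminus Y_k^{\le\ell-1}$. The strata $S_\lambda$ with $\ell(\lambda)=\ell$ are disjoint and closed in $\Sigma^{(\ell)}$. By a Poisson module on $\Sigma^{(\ell)}$ we mean a quasi-coherent sheaf with the structure defining $\cA_k$.

\begin{lemma}\label{lem:Stratum}
Let $\ell(\lambda)=\ell$. A coherent Poisson module $M$ on $\Sigma^{(\ell)}$ supported on $S_\lambda$ has a finite filtration whose quotients are restrictions of standard modules of types $(\lambda,V)$.
\end{lemma}

\begin{proof}
The ideal of $S_\lambda$ is Poisson. Filtering by its powers, we may assume that $M$ is an $\cO_{S_\lambda}$-module. Let $\cM$ be its pullback to $\Conf_\ell$. It has the flat connection $\nabla^v$ on each $\Conf_\ell^v$, so it is locally free. The same applies to Poisson submodules and quotients of $M$. By induction on the rank, we may assume that $M$ is simple.

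On $\Conf_\ell^x$, the operator $e$ is a flat endomorphism of $\cM$, so its eigenvalues are constant. Let $\cN$ be the generalized eigenspace for an eigenvalue of maximal real part. By \eqref{eqn:Euler}, the operator $\{c,-\}$ preserves $\cN$ if $c\in C_\lambda^2$, and kills $\cN$ if $c\in C_\lambda^d$ with $d\ge3$. Since $C_\lambda^1=0$, the subbundle $\cN$ is an $H_\lambda$-invariant Poisson submodule. The sections of $M$ that restrict into $\cN$ form a non-zero Poisson submodule of $M$. By simplicity, $\cN=\cM|_{\Conf_\ell^x}$.

It follows that $\{fc,-\}=f\{c,-\}+c\{f,-\}$ vanishes on $\cM$, for any function $f$ of the positions and any $c\in C_\lambda^d$ with $d\ge3$. By Lemma \ref{lem:Transition}, $\nabla^v=\nabla^x$ wherever both are defined. So $\nabla^x$ extends to an $H_\lambda$-invariant flat connection on all of $\Conf_\ell$.

The complement of $\Conf_\ell$ in $(\C^2)^\ell$ has codimension at least $2$. Hence $\Gamma(\cM)$ is a finitely generated graded module over $\C[(\C^2)^\ell]$. The commuting operators $\nabla_{x_i},\nabla_{y_i}$ lower the degree, so they are locally nilpotent. Taylor's formula gives
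$$
\Gamma(\cM)=\C[(\C^2)^\ell]\otimes V,\qquad V=\ker\nabla.
$$
Thus $\Gamma(\Sigma^{(\ell)},M)=\Gamma(\cM)^{\Aut(\lambda)}$ is standard of type $(\lambda,V)$, and it restricts to $M$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:Decomposition}}
Call a complex of Poisson modules on $\Sigma^{(\ell)}$ \emph{good} if, in the derived category, it is a finite iterated extension of restrictions of objects $M[\ell(\lambda)-kh]$, with $M$ standard of type $(\lambda,V)$ and $\ell(\lambda)\ge\ell$. We show by descending induction on $\ell$ that $F$ is good on $\Sigma^{(\ell)}$. On $\Sigma^{(k+1)}$ it is zero, and the case $\ell=1$ is the lemma.

Let $j:\Sigma^{(\ell+1)}\to\Sigma^{(\ell)}$ be the inclusion. Its complement $S$ is the union of the strata of length $\ell$. Set $p=kh-\ell$. We compute $Rj_*$ by a \v{C}ech complex on bihomogeneous functions, so it preserves Poisson structures. Good complexes on $\Sigma^{(\ell+1)}$ have cohomology in degrees at most $p-1$. Define
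$$
\Phi:=\tau_{\le p-1}Rj_*.
$$
Lemma \ref{lem:Stratum} has the following consequence.
\begin{itemize}
\item[$(*)$] Let $K\to K'$ be a morphism on $\Sigma^{(\ell)}$ that is an isomorphism off $S$. Suppose that it is bijective on $H^i$ for $i\ne p-1$ and injective on $H^{p-1}$. If $K'$ is good, then $K$ is good.
\end{itemize}
Indeed, the cokernel $N$ on $H^{p-1}$ is coherent and supported on $S$, and there is an exact triangle $N[-p]\to K\to K'$.

We first show that $\Phi$ preserves good complexes. Let $M$ be standard of type $(\lambda,V)$, with $\ell(\lambda)=\ell+c$ and $c\ge1$. It is Cohen-Macaulay, and $S$ meets its support in codimension at least $2c$. So $j_*j^*M=M$, and $R^ij_*j^*M=0$ for $0<i\le2c-2$. Since $c-1\le2c-2$, we get
$$
\Phi(j^*M[c-p])=M[c-p].
$$

Next let $K_1\to K_2\to K_3$ be an exact triangle of good complexes, with $\Phi K_1$ and $\Phi K_3$ good. Let $K$ be the cone of $\Phi K_1\to\Phi K_2$. Complete the maps $\Phi K_i\to Rj_*K_i$, $i=1,2$, to a morphism of triangles. Since $K$ has cohomology in degrees at most $p-1$, the resulting map $K\to Rj_*K_3$ factors through $\Phi K_3$. By the long exact sequences, $K\to\Phi K_3$ is an isomorphism off $S$, bijective on $H^i$ for $i\le p-2$, and injective on $H^{p-1}$. By $(*)$, $K$ is good. Hence $\Phi K_2$ is good.

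Finally, assume that $j^*F$ is good. By (b), the map $H^i(F)\to R^ij_*j^*F$ is bijective for $i\le p-2$ and injective for $i=p-1$. Applying $(*)$ to $\tau_{\le p-1}F\to\Phi j^*F$ shows that $\tau_{\le p-1}F$ is good. By (a), the only further cohomology of $F$ on $\Sigma^{(\ell)}$ is $H^p(F)$, and it is supported on $S$. So $H^p(F)[-p]$ is good by Lemma \ref{lem:Stratum}, and therefore $F$ is good. \qed

\subsection{Proof of Lemma \ref{lem:Slice}}\label{sect:ProofSlice}
Let $M\in\cA_k$ be finitely generated, and let $\fm\subset\widehat P^x_\lambda$ be the ideal of $S_\lambda$. Each $\widehat M/\fm^n\widehat M$ is a flat vector bundle on $\Conf_\ell^x$ with the flat endomorphism $e$. By \eqref{eqn:Euler}, the real parts of the eigenvalues of $e$ on $\fm^n\widehat M/\fm^{n+1}\widehat M$ tend to infinity with $n$. So $\widehat M$ is the product of its generalized eigenspaces $\widehat M^{d}$. Each functor $M\mapsto\widehat M^d$ is exact, and takes values in the finite length category of $H_\lambda$-equivariant flat bundles on $\Conf_\ell^x$.

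The simple objects of this category with trivial connection are the bundles $\cO\otimes W$, with $W$ an irreducible representation of $H_\lambda$. Define $\sigma_\lambda(M)$ as the sum of $\ch W$ over all composition factors of this form in all the $\widehat M^d$. This proves (1). If $\widehat M$ is the completion of $\cO(\Conf_\ell^x)\otimes N$ with the trivial connection, where $N$ is a finitely generated graded $C_\lambda$-module, then $\sigma_\lambda(M)=\ch N$.

For (2), pull back the map $(\C^2)^{\ell(\mu)}\to Y_k$ to the $x$-chart at $\lambda$. The result is a disjoint union over $\varphi$ of open subsets of $(\C^2)^{\ell}\times E_\varphi$. So $M\otimes P^x_\lambda$ is a localization of $\cO(\Conf^x_\ell)\otimes N_\lambda(\mu,V)$. It remains to see that $\nabla$ is the trivial connection. This can be checked on the dense open subset of the support where the $\ell(\mu)$ points have distinct $x$-coordinates, since the module has no torsion on its support. There the chart at $\mu$ refines the chart at $\lambda$. Since traces of blocks add, the position functions of the two charts satisfy
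$$
\lambda_ip_i=\sum_{\varphi(j)=i}\mu_jp_j.
$$
So $\nabla_{x_i}=\sum_{\varphi(j)=i}\nabla_{x_j}$, and likewise for $y$. The right-hand side is the trivial connection because $M$ is standard.

For (3), the ring $R_k\otimes_{P_k}P^x_\lambda$ is a localization of
$$
\cO(\Conf^x_\ell)\otimes\bigotimes_j\C[X^\circ_{\lambda_j}].
$$
In this ring, $\fa$ generates the sum of the corresponding ideals of the factors. By flat base change and the K\"unneth formula, $H^\bullet(F_k)\otimes P^x_\lambda$ is the same localization of $\cO(\Conf^x_\ell)\otimes\bigotimes_jH^\bullet(F^\circ_{\lambda_j})$. The group $\Aut(\lambda)$ permutes the \v{C}ech complexes of the factors with Koszul signs. The connection is trivial, since $x_i,y_i$ Poisson commute with every $\C[X^\circ_{\lambda_j}]$. By Lemma \ref{lem:Bounds}, each weight space of the tensor product is a finite sum of products of weight spaces, and is finitely generated over $C_\lambda$. This gives (3). \qed

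\section{Positivity of BPS invariants}\label{sect:Positivity}
In this section we translate Theorem \ref{thm:Main} into statements about the numerical invariants.

\subsection{Refined invariants}
\begin{lemma}\label{lem:Duality}
We have $\ch V_{k,\beta}(q^{-1},t^{-1})=(qt)^{kh-1}\ch V_{k,\beta}(q,t)$.
\end{lemma}

\begin{proof}
The ring $R_k$ is Gorenstein of even dimension, and $\omega^{kh}$ generates its canonical module. By Stanley's reciprocity \cite{Stanley78},
$$
\ch R_k(q^{-1},t^{-1},z^{-1})=(qt)^{kh}\ch R_k(q,t,z).
$$
The Chevalley involution of $G$ acts on $\Bun_k$, so the rational function $\ch R_k$ is invariant under $z\mapsto z^{-1}$. Therefore
$$
Z_G(q^{-1},t^{-1},z,Q)=Z_G(q,t,z,(qt)^hQ).
$$
Both substitutions commute with the large radius expansion and with $\Exp$. The lemma follows by comparing the arguments of $\Exp$ in \eqref{eqn:Main}.
\end{proof}

For $j\in\frac12\Z_{\ge0}$, let $\chi_j(u)=u^{2j}+u^{2j-2}+\dots+u^{-2j}$. Set $u_L=(q/t)^{1/2}$, $u_R=(qt)^{1/2}$, and $\widetilde Q=(qt)^{-h/2}Q$. The refined Gopakumar-Vafa expansion is
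\begin{equation}\label{eqn:Refined}
Z_G=\Exp\Bigg(\sum_{k,\beta}\sum_{j_L,j_R}\frac{(-1)^{2j_L+2j_R}N^{k,\beta}_{j_L,j_R}\,\chi_{j_L}(u_L)\chi_{j_R}(u_R)}{(q^{1/2}-q^{-1/2})(t^{1/2}-t^{-1/2})}\,z^\beta\widetilde Q^k\Bigg).
\end{equation}

\begin{corollary}\label{cor:Refined}
The expansion \eqref{eqn:Refined} holds with integers $N^{k,\beta}_{j_L,j_R}$, of which finitely many are non-zero for each $(k,\beta)$. They vanish unless $2j_L+2j_R\equiv kh-1\pmod2$, and $\sum_{i\ge0}N^{k,\beta}_{j_L,j_R+i}\ge0$.
\end{corollary}

\begin{proof}
Consider the Laurent polynomial $u_R^{kh-1}\ch V_{k,\beta}$ in $u_L,u_R$. It is invariant under $u_L\mapsto u_L^{-1}$, since $V_{k,\beta}$ is a representation of $GL_2$. By Lemma \ref{lem:Duality}, it is then also invariant under $u_R\mapsto u_R^{-1}$. So it is a finite integral combination $\sum N^{k,\beta}_{j_L,j_R}\chi_{j_L}(u_L)\chi_{j_R}(u_R)$.

A monomial $q^at^b$ contributes $u_L^{a-b}u_R^{a+b+kh-1}$, which gives the parity condition. With this condition, \eqref{eqn:Main} becomes \eqref{eqn:Refined}. The partial sum is the multiplicity of the spin $j_L$ representation of $SL_2$ in the degree $2j_R-kh+1$ part of $V_{k,\beta}$, so it is non-negative.
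\end{proof}

\subsection{Unrefined invariants}
At $q=t^{-1}=e^{\sqrt{-1}g_s}$ we have $(1-q)(1-t)=(2\sin\frac{g_s}2)^2=:w$. Comparing \eqref{eqn:GV} with \eqref{eqn:Main} gives
$$
\sum_{g\ge0}n_{g,k,\beta}\,w^g=(-1)^{kh-1}\ch V_{k,\beta}(q,q^{-1}).
$$

\begin{corollary}\label{cor:Unrefined}
Let $a_r\ge0$ be the multiplicity of $\Sym^r\C^2$ in the restriction of $V_{k,\beta}$ to $SL_2$. Then
$$
(-1)^{g+kh-1}n_{g,k,\beta}=\sum_{r\ge g}a_r\binom{r+g+1}{2g+1}.
$$
In particular, $|n_{0,k,\beta}|=\dim V_{k,\beta}$. The right-hand side is positive for $0\le g\le\max\{r\mid a_r\ne0\}$ and zero otherwise.
\end{corollary}

\begin{proof}
This follows from the Chebyshev identity $\chi_{r/2}(q)=\sum_{g=0}^r\binom{r+g+1}{2g+1}(-w)^g$.
\end{proof}

\begin{example}
Let $G=SL_2$, with positive root $\alpha$. Then $X_1^\circ=\C^2/\{\pm1\}$, and its character has the large radius expansion
$$
\frac{1+qt}{(1-qtz^\alpha)(1-qtz^{-\alpha})}=-\sum_{n\ge1}z^{n\alpha}\sum_{j=-n}^{n-1}(qt)^j.
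$$
So $V_{1,n\alpha}=\bigoplus_{j=-n}^{n-1}\det^j$. This is a single multiplet of spin $(0,n-\frac12)$, with $n_{0,1,n\alpha}=-2n$. It matches the contribution of the linear system $\mathbb{P}^{2n-1}$ of curves of bidegree $(1,n-1)$ on local $\mathbb{P}^1\times\mathbb{P}^1$.
\end{example}

\begin{example}
For $G_2$, $E_6$, $E_7$, $E_8$, the dual Coxeter number is even. So only spins with $2j_L+2j_R$ odd occur, and every non-zero $n_{g,k,\beta}$ has sign $(-1)^{g-1}$. For $F_4$ we have $h=9$, and the sign is $(-1)^{g+k-1}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AB10} D. Arinkin, R. Bezrukavnikov, ``Perverse coherent sheaves,'' Mosc. Math. J. {\bf 10} (2010), 3--29.

\bibitem{AK09} H. Awata, H. Kanno, ``Refined BPS state counting from Nekrasov's formula and Macdonald functions,'' \texttt{arXiv:0805.0191}.

\bibitem{Beauville00} A. Beauville, ``Symplectic singularities,'' Invent. Math. {\bf 139} (2000), 541--549.

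\bibitem{BE06} A. Braverman, P. Etingof, ``Instanton counting via affine Lie algebras II: from Whittaker vectors to the Seiberg-Witten prepotential,'' \texttt{arXiv:math/0409441}.

\bibitem{BFG06} A. Braverman, M. Finkelberg, D. Gaitsgory, ``Uhlenbeck spaces via affine Lie algebras,'' in \emph{The unity of mathematics}, Progr. Math. {\bf 244}, Birkh\"auser, 2006.

\bibitem{BFN16} A. Braverman, M. Finkelberg, H. Nakajima, ``Instanton moduli spaces and $\mathcal W$-algebras,'' Ast\'erisque {\bf 385} (2016).

\bibitem{BS24} A. Brini, Y. Schuler, ``Refined Gromov-Witten invariants,'' \texttt{arXiv:2410.00118}.

\bibitem{CKK14} J. Choi, S. Katz, A. Klemm, ``The refined BPS index from stable pair invariants,'' \texttt{arXiv:1210.4403}.

\bibitem{DIW21} A. Doan, E. Ionel, T. Walpuski, ``The Gopakumar-Vafa finiteness conjecture,'' \texttt{arXiv:2103.08221}.

\bibitem{Dumanski25} I. Dumanski, ``Perverse coherent sheaves on symplectic singularities,'' \texttt{arXiv:2510.22541}.

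\bibitem{Flenner88} H. Flenner, ``Extendability of differential forms on non-isolated singularities,'' Invent. Math. {\bf 94} (1988), 317--326.

\bibitem{GV98} R. Gopakumar, C. Vafa, ``M-theory and topological strings I, II,'' \texttt{arXiv:hep-th/9809187}, \texttt{arXiv:hep-th/9812127}.

\bibitem{HIV08} T. Hollowood, A. Iqbal, C. Vafa, ``Matrix models, geometric engineering and elliptic genera,'' JHEP {\bf 03} (2008), 069.

\bibitem{IMS97} K. Intriligator, D. Morrison, N. Seiberg, ``Five-dimensional supersymmetric gauge theories and degenerations of Calabi-Yau spaces,'' Nucl. Phys. {\bf B497} (1997), 56--100.

\bibitem{IP18} E. Ionel, T. Parker, ``The Gopakumar-Vafa formula for symplectic manifolds,'' Ann. of Math. {\bf 187} (2018), 1--64.

\bibitem{KKV97} S. Katz, A. Klemm, C. Vafa, ``Geometric engineering of quantum field theories,'' Nucl. Phys. {\bf B497} (1997), 173--195.

\bibitem{KS12} C. Keller, J. Song, ``Counting exceptional instantons,'' JHEP {\bf 07} (2012), 085.

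\bibitem{Konishi06} Y. Konishi, ``Integrality of Gopakumar-Vafa invariants of toric Calabi-Yau threefolds,'' Publ. RIMS {\bf 42} (2006), 605--648.

\bibitem{Kop15} C. Koppensteiner, ``Exact functors on perverse coherent sheaves,'' \texttt{arXiv:1305.1355}.

\bibitem{LLLZ09} J. Li, C.-C. M. Liu, K. Liu, J. Zhou, ``A mathematical theory of the topological vertex,'' Geom. Topol. {\bf 13} (2009), 527--621.

\bibitem{Mellit18} A. Mellit, ``Integrality of HLV kernels,'' \texttt{arXiv:1605.01299}.

\bibitem{Nakajima17} H. Nakajima, ``Lectures on perverse sheaves on instanton moduli spaces,'' \texttt{arXiv:1604.06316}.

\bibitem{NY05} H. Nakajima, K. Yoshioka, ``Instanton counting on blowup. II. $K$-theoretic partition function,'' Transform. Groups {\bf 10} (2005), 489--519.

\bibitem{Nekrasov03} N. Nekrasov, ``Seiberg-Witten prepotential from instanton counting,'' Adv. Theor. Math. Phys. {\bf 7} (2003), 831--864.

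\bibitem{Okounkov17} A. Okounkov, ``Lectures on $K$-theoretic computations in enumerative geometry,'' \texttt{arXiv:1512.07363}.

\bibitem{Peng07} P. Peng, ``A simple proof of Gopakumar-Vafa conjecture for local toric Calabi-Yau manifolds,'' Commun. Math. Phys. {\bf 276} (2007), 551--569.

\bibitem{Rennemo25} J. V. Rennemo, ``Factorisability in $K$-theory,'' \texttt{arXiv:2512.09420}.

\bibitem{Stanley78} R. Stanley, ``Hilbert functions of graded algebras,'' Adv. Math. {\bf 28} (1978), 57--83.

\bibitem{Yu24} S. Yu, ``Open/closed BPS correspondence and integrality,'' Commun. Math. Phys. {\bf 405} (2024).

\bibitem{Zhao26} L. Zhao, ``The GV/PT correspondence for local del Pezzo surfaces,'' \texttt{arXiv:2609.17244}.

\bibitem{Zhou03} J. Zhou, ``Curve counting and instanton counting,'' \texttt{arXiv:math/0311237}.

\end{thebibliography}
\end{document}
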